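# Analysis of Bottom-Up Insertion in Search Trees without Balance Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidel showed in 2009 that a binary search tree storing only its keys and pointers can be kept perfectly random, with top-down insertions in $O(\log^2 n)$ expected time. He asked for a bottom-up counterpart. In 2024 Brodal asked whether logarithmic depth, at least, can be obtained by local rebalancing in constant expected time, and found that two natural schemes fail.

We settle both questions. The perfectly random distribution can be maintained bottom-up in $O(\log n)$ expected time. This is optimal, even when the position of the new key is given. If only logarithmic height is required, constant expected time suffices. We give a scheme that makes at most four rotations per insertion, uses $7/2$ random bits on average, and has height $O(\log n)$ with high probability for every fixed insertion sequence. The proofs resemble the analysis of dual-pivot Quickselect: we follow the one subproblem that contains a given point, and bound its cost by a perpetuity.

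**AMS subject classifications:** Primary: 68P05; secondary: 60C05, 68W20.

## 1 Bare Search Trees, What Is Open?

Most balanced search trees attach a color, a size or a priority to every node. Given such information and the position of a new key, an insertion can be completed in constant time [7, 13]. We call a tree *bare* if it stores only keys and pointers to children and parents, and nothing else is remembered between operations.

Few guarantees are known for bare trees. Splay trees [14] are bare, but their height can be linear. Scapegoat trees [2, 5] need a global counter and rebuild entire subtrees. Seidel [12] gave a top-down insertion algorithm that keeps a bare tree distributed as if its keys had arrived in random order. It takes $O(\log^2 n)$ expected time, and he left open whether a similar result is possible bottom-up.

Brodal [4] took up this problem and asked for a scheme with the following properties:

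- It stores no balance information and does not know $n$.
- It makes $O(1)$ rotations per insertion, mostly close to the new leaf.
- It uses $O(1)$ time and $O(1)$ random bits in expectation.
- Every node has expected depth $O(\log n)$.

He analyzed two schemes that have the first three properties, and proved that each has expected depth $\Omega(n)$ on some insertion sequence. To our knowledge, both problems have remained open.

## 2 Search Trees and Quickselect

A search tree is *ideal* if it has the distribution obtained by inserting its keys in uniformly random order without rebalancing. The subtrees along a search path in an ideal tree are distributed like the successive subproblems of Quickselect.

Wild, Nebel and Mahmoud [16] analyze Quickselect with two pivots by following only the subproblem that contains the sought rank. They obtain a distributional recurrence whose coefficients are relative subproblem sizes multiplied by indicators. They show that it contracts in second moments, using the method of Rösler [11], and unwind it into a perpetuity, which is a sum of tolls with geometrically decaying weights.

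Our proofs resemble this approach in three places.

1. A contracting recurrence with indicator coefficients controls a cheap estimate of subtree sizes. This removes a logarithm from Seidel's bound.
2. The geometric decay of Quickselect's subproblems gives the matching lower bound.
3. For Brodal's problem we build the tree from dual-pivot nodes. We bound the part of the tree around one point by a perpetuity.

Throughout, the insertion sequence is arbitrary, but fixed independently of the algorithm's coins. The algorithm is handed the position of the new leaf and may use temporary working memory.

## 3 Coins and Dual Pivoting

### 3.1 Ideal insertion

We rely on the following result of Martínez and Roura [9]. Let $T$ be ideal, and let $x$ be a fixed new key. For each node $v$ on the search path of $x$, toss an independent coin with success probability $1/(|T_v|+1)$, where $T_v$ is the subtree of $v$. Insert $x$ at the root of the highest subtree whose coin succeeded, or as a leaf if there is none. Then the resulting tree is ideal. Insertion at the root of $T_v$ amounts to attaching $x$ as a leaf and rotating it up until it has passed $v$.

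A bare tree does not know $|T_v|$. One can count its nodes up to a random threshold, but this costs order $\log|T_v|$ per coin. Algorithm 1 first applies a cheap test that usually detects when counting would be in vain. If the count finishes, the whole subtree is known, and the bias caused by the test is corrected exactly.

An *exploration* with parameters $j$ and $R$ starts by visiting the root. A visited node at depth $d$ raises an *alarm* with probability
$$a_d=\min\Bigl\{1,\ \frac{(4/3)^d}{2j^2R}\Bigr\}.$$
If it does not, each of its children is visited independently with probability $3/4$. Weighting nodes by the inverse of their visiting probability is the idea behind the tree-size estimators of Knuth [6] and Purdom [10].

**Algorithm 1.** A coin for a tree $T$ of unknown size $s$.

```
Coin(T)
1  Count nodes, stopping at 5. If s <= 4, succeed with probability 1/(s+1),
   and fail otherwise.
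2  Draw j >= 1 with probability 2^(-j). Put R = 2^(j+2).
3  Run j^2 independent explorations. At the first alarm, stop and fail.
4  Count nodes, stopping at R+1. Unless R/2 < s <= R, fail.
5  Compute the probability theta that line 3 raises no alarm on T.
6  Succeed with probability 2^j / (theta (s+1)), and fail otherwise.
```

Line 5 takes $O(s+j^2)$ operations, because $\theta=\theta_{\rm root}^{\,j^2}$, where
$$\theta_v=(1-a_{{\rm depth}(v)})\prod_{c\text{ child of }v}\Bigl(\tfrac14+\tfrac34\theta_c\Bigr).$$

*Ideal insertion* climbs from the position of $x$ to the root and calls `Coin` on every subtree it passes. It then attaches $x$ and rotates it up as described above.

We charge unit cost for an arithmetic operation and for a Bernoulli trial with a computed parameter. Words of $O(\log n)$ bits also suffice. Each $a_d$ is a rational number of $O(j)$ bits, and polynomial factors in $j$ will be harmless in line 3. Computing $b$ bits of $\theta$ needs only $O(b+j)$-bit arithmetic, and the trial in line 6 needs more than $b$ bits with probability $O(2^{-b})$.

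### 3.2 Dual-pivot insertion

The *level* of a node is the number of nodes on the path that starts there and follows left pointers. An absent child has level $0$. A tree is *layered* if the right child of every node of level $k$ has level $k$ or $k-1$.

A *row* is a maximal chain of nodes of equal level joined by right pointers. Rows are the nodes of a multiway tree, encoded as in the trees of Bayer [3] and Andersson [1]. Here levels are not stored, and rows may have any length.

**Algorithm 2.** Dual-pivot insertion.

```
Insert(x)
1  Attach x as a leaf. If x is a left child, rotate it up.
2  Draw the mark K: Prob(K=0) = 1/4, Prob(K=k) = (3/4) 2^(-k) for k >= 1.
3  If K = 0, stop.
4  v := x. While v has a parent of level at most K, put v := parent(v).
5  If v and the node four right steps below v both have level K:
6      y := right(right(v)). Rotate y up twice.
7      If y is now a left child, rotate it up once more.
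```

Each level test follows at most $K+1$ left pointers. Lines 6 and 7 *split* a row of at least five keys. Its first two keys become a row with two pivots and three subtrees, and its third key is *promoted* to the next level.

A split shortens the rest of the row by three keys. A long row of level $k\ge2$ is split at least half as often as it receives a key, so it tends to shrink. With a single pivot, a split would remove only two keys. The same drift argument would then need mark probabilities $p_1>1/2$ and $p_k>p_{k-1}/2$, whose sum exceeds $1$.

## 4 Preservation of Randomness and of Layers

**Lemma 1.** *On every tree of size $s$, Algorithm 1 succeeds with probability exactly $1/(s+1)$. Hence ideal insertion keeps the tree ideal.*

*Proof.* Let $s>4$. Exactly one $j\ge1$ can pass line 4. For this $j$, a union bound shows that an alarm has probability at most
$$j^2\sum_{v}(3/4)^{{\rm depth}(v)}a_{{\rm depth}(v)}\le \frac{s}{2R}\le\frac12 .$$
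Thus $\theta(s+1)\ge2^j$, and line 6 is well defined. The probability of success is $2^{-j}\cdot\theta\cdot 2^j/(\theta(s+1))$. ∎

For Algorithm 2, let $x_1,\dots,x_n$ be the keys, which are distinct reals, and let $K_1,\dots,K_n$ be their marks. Write $P_k(t)$ for the set of keys of level at least $k$ after $t$ insertions. A *$k$-cell* at time $t$ is a connected component of $\mathbb R\setminus P_{k+1}(t)$. Its *load* is the number of keys of level $k$ in it.

**Lemma 2.** *Algorithm 2 keeps the tree layered, and step $u$ has the following effect. First, $x_u$ receives level $1$. Then, if $K_u=k\ge1$ and the $k$-cell of $x_u$ has load at least $5$, the third smallest key of level $k$ in that cell receives level $k+1$. No other level changes. All levels are at most $\log_2(n+1)$.*

*Proof.* In a layered tree, levels drop by zero or one along each edge, and only right edges preserve the level. So two keys of level $k$ are in the same row exactly when no key of higher level lies between them.

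A node with an absent child has level $1$. Line 1 therefore adds $x_u$ to a row of level $1$. Line 4 finds the first node of the row in the $K$-cell of $x_u$, if there is such a row.

Let that row be $y_1<y_2<y_3<y_4<\cdots$, of level $k$. After line 6, the node $y_3$ has the row $y_1,y_2$ on its left and the row $y_4,\dots$ on its right. Its level is $k+1$. There are three cases.

- If $y_3$ is the root, it forms a new top row.
- If $y_3$ is a right child, it extends the row of its parent.
- If $y_3$ is the left child of $p$, then line 7 makes $p$ its right child and gives $p$ the left child $y_4$. Both $y_3$ and $p$ now have level $k+1$.

In each case the tree is layered and the other levels are unchanged. Every row below the top has at least two keys. A tree with $L$ levels thus satisfies $n+1\ge2\cdot3^{L-1}\ge 2^L$. ∎

## 5 Main Results

Let $H_n=\sum_{i=1}^n 1/i$. The first two theorems determine the cost of Seidel's problem.

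**Theorem 1.** *On an ideal tree, Algorithm 1 takes $O(1)$ expected time, uniformly in the size. Ideal insertion into a bare tree of $n$ keys takes $O(\log n)$ expected time and makes at most two rotations on average.*

For the lower bound, an algorithm starts with a pointer to the new leaf and moves by following pointers. It *touches* a node when it reads a pointer to that node. It may restructure the touched nodes arbitrarily, and it may know $n$ and the entire insertion sequence.

**Theorem 2.** *Suppose an algorithm turns a bare ideal tree on $n$ keys into an ideal tree containing one further, fixed key.*

1. *In expectation it touches all but at most three ancestors of the new leaf, and hence at least $H_n-3$ nodes.*
2. *If it may also read a pointer to the root, it still touches at least $H_n/4$ nodes in expectation.*

Constant time therefore requires giving up the exact distribution. The next theorem shows that logarithmic height can be kept, which answers Brodal's question.

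**Theorem 3.** *There are absolute constants $\gamma,C>0$ such that Algorithm 2, started from the empty tree, has the following properties for every insertion sequence.*

1. *Each insertion makes at most four rotations and uses $7/2$ fair random bits on average.*
2. *Each insertion takes expected time at most $C$. It touches a node at distance at least $y$ from the new leaf with probability at most $Ce^{-\gamma y}$.*
3. *The height $h_n$ after $n$ insertions satisfies $\mathbf E\,e^{\gamma h_n}\le(n+1)^2$.*

In particular, $h_n=O(\log n)$ both in expectation and with high probability.

## 6 Organization

Section 7 collects notation and standard facts. Section 8 treats ideal insertion, with the upper bound in Subsection 8.1 and the lower bound in Subsection 8.2. Section 9 states the perpetuity bound for dual-pivot insertion and derives Theorem 3 from it. Section 10 compares the results with earlier work. The two appendices prove the perpetuity bound.

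## 7 Preliminaries and Notation

The letters $c,C$ denote positive absolute constants that may change from line to line.

In an ideal tree, a given shape $T$ has probability
$$\prod_{v\in T}\frac1{|T_v|}.\tag{1}$$
The rank of the root is uniform. Given that rank, the two subtrees are independent and ideal.

Fix a new key $x$. Let $J\ni x$ be an open interval whose endpoints are old keys or $\pm\infty$, and suppose it contains $m\ge0$ old keys. We call $J$ a *subproblem* if it is the key range of a possibly empty subtree on the search path of $x$. This happens exactly when its finite endpoints precede its $m$ keys in the random insertion order. The probability is
$$1,\qquad \frac1{m+1},\qquad\text{or}\qquad\frac2{(m+1)(m+2)},\tag{2}$$
according as $J$ has zero, one or two finite endpoints. Given this event, the subtree is ideal.

The $i$th old key on either side of $x$ lies on its search path with probability $1/i$. So the number $D$ of ancestors of the new leaf satisfies
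$$H_n\le\mathbf E D\le2H_n.\tag{3}$$

For Algorithm 2, put $p_k=\frac34 2^{-k}$. Let $\mathcal F_i$ be generated by the events $\{K_u=j\}$ with $1\le j\le i$ and $1\le u\le n$. It is trivial for $i\le0$. By Lemma 2, the whole history of $P_{i+1}$ is $\mathcal F_i$-measurable.

Given $\mathcal F_i$, the marks are still independent. A mark outside $\{1,\dots,i\}$ equals a given $k>\max(i,0)$ with conditional probability between $p_k$ and $4p_k$.

## 8 Analysis of Ideal Insertion

### 8.1 Upper Bound

Run an exploration of an ideal tree of size $s$ with the alarms switched off. Let $X_s$ be the sum of $(4/3)^{{\rm depth}(v)}$ over the visited nodes. Then $\mathbf E[X_s\mid T]=s$. Moreover, $X_0=0$ and
$$X_s\overset{\mathcal D}{=}1+\tfrac43BX_I+\tfrac43B'X'_{s-1-I}.\tag{4}$$
Here $I$ is uniform on $\{0,\dots,s-1\}$, the indicators $B,B'$ have mean $3/4$, the sequence $(X'_i)$ is a copy of $(X_i)$, and all of these are independent. In second moments, (4) contracts by the factor $2\cdot\frac43\int_0^1u^2\,du=\frac89$.

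**Lemma 3.** *We have $v_s:=\mathbf E(X_s-s)^2\le2s^2$.*

*Proof.* The variable $\frac43BX_i$ has mean $i$ and variance $\frac43v_i+\frac13i^2$. The conditional mean of (4) given $I$ is constant. By induction,
$$v_s=\frac2s\sum_{i=0}^{s-1}\Bigl(\tfrac43v_i+\tfrac13i^2\Bigr)\le\frac6s\sum_{i=0}^{s-1}i^2\le2s^2.\qquad∎$$

*Proof of Theorem 1.* Fix $j$, and write $R_j=2^{j+2}$ and $d=\lceil j/2\rceil$.

Line 3 makes at most $j^22^d$ visits at depths less than $d$. Every other visit raises an alarm with probability at least $a_d$. So the expected number of other visits is at most
$$1/a_d\le1+2j^2R_j(3/4)^d.$$
After multiplication by $2^{-j}$, both bounds decay exponentially in $j$. Line 3 thus takes $O(1)$ expected time on every tree.

For the remaining lines, generate the $j^2$ explorations in full first and decide the alarms afterwards. Let $\bar X$ be the average of their weighted sums. Given the tree, these sums are independent with mean $s$. Lemma 3 and Chebyshev's inequality give
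$$\mathbf{Prob}(\bar X<s/2)\le8/j^2.$$
Given the explorations, there is no alarm with probability at most $\exp(-\bar X/(2R_j))$. Line 4 is therefore reached with probability at most $8/j^2+e^{-s/(4R_j)}$.

Lines 4 to 6 cost $O(\min\{s,R_j\}+j^2)$. Their expected cost is at most a constant times
$$1+\sum_{j\ge1}\frac1{j^2}+\sum_{j\ge1}\min\Bigl\{\frac s{R_j},1\Bigr\}e^{-s/(4R_j)}.$$
The last sum is bounded uniformly in $s$, because the numbers $s/R_j$ form a geometric sequence. This proves the claim about Algorithm 1.

Ideal insertion calls Algorithm 1 once for each nonempty subproblem. Given that an interval is a subproblem, its subtree is ideal, so the call costs $O(1)$ in expectation. Summing over intervals gives $O(1+\mathbf ED)=O(\log n)$.

Finally, the number of rotations is the combined length of the right spine of the left subtree of $x$ and the left spine of its right subtree. In an ideal tree, the $i$th key on either side of $x$ is on the corresponding spine with probability $1/(i(i+1))$. The expected number of rotations is thus at most $2$, as in [13]. ∎

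### 8.2 Lower Bound

**Lemma 4.** *Let $J'\subsetneq J$ be intervals as in Section 7, containing $m'<m$ old keys. Given that both are subproblems, an algorithm as in Theorem 2 touches no key of $J\setminus J'$ with probability at most $(m'+1)/(m+1)$. This holds even if it can read a pointer to the root.*

*Proof.* Call this probability $e$. Divide the tree into a top part outside $J$, a middle part on $J\setminus J'$, and a bottom part on $J'$. By (1), the three parts are conditionally independent.

A run that never touches the middle part does not depend on its shape. So the probability is still $e$ if we also condition on the middle part being a fixed path $\Lambda$, all of whose nodes are ancestors of the bottom part.

Let $\pi$ and $\pi^+$ be the probabilities that $J$ is the range of a subtree before and after the insertion. By (2), $\pi^+\le\pi$. By (1), the probabilities that $J$ is such a range with middle part $\Lambda$, before and after, are
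$$\pi\prod_{i=m'+1}^{m}\frac1i\qquad\text{and}\qquad\pi^+\prod_{i=m'+2}^{m+1}\frac1i .$$
If the first event occurs and the middle part is untouched, then the second occurs. Hence $e$ is at most the ratio of the second probability to the first, which is at most $(m'+1)/(m+1)$. ∎

*Proof of Theorem 2.* For $0\le i\le D$, let $w_i-1$ be the number of old keys in the subproblem at depth $i$. Put $w_i=0$ for $i>D$.

Suppose a subproblem has $w\ge2$ gaps, and $x$ lies in the $r$th. The expected number of gaps in the next subproblem is
$$\frac1{w-1}\Bigl(\sum_{l=r}^{w-1}l+\sum_{l=1}^{r-1}(w-l)\Bigr)=\frac w2+\frac{(r-1)(w-r)}{w-1}\le\frac34w.\tag{5}$$

Without a root pointer, an algorithm that does not touch the ancestor at depth $i-1$ touches nothing outside the subproblem at depth $i$. Apply Lemma 4 with $J=\mathbb R$ and sum over $J'$. The expected number of untouched ancestors is at most
$$\sum_{i\ge1}\frac{\mathbf Ew_i}{n+1}\le\sum_{i\ge1}\Bigl(\frac34\Bigr)^i=3 .$$
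The sum on the left is the normalized total size of Quickselect's subproblems after the first round.

Now allow a root pointer. If the ancestor at depth $i$ is untouched, so is its subtree off the search path. Lemma 4 and (5) show that this ancestor exists and is untouched with probability at most
$$\mathbf E\Bigl[\frac{w_{i+1}}{w_i};\,D>i\Bigr]\le\frac34\,\mathbf{Prob}(D>i).$$
So at least $\mathbf ED/4$ ancestors are touched in expectation. Both claims follow from (3). ∎

## 9 Analysis of Dual-Pivot Insertion

Fix a time $t$ and a point $z\notin\{x_1,\dots,x_t\}$. Let $Q_k$ be the load of the $k$-cell of $z$ at time $t$, and put $W_L=Q_1+\dots+Q_L$. The search path of $z$ contains at most $W_L$ nodes of level at most $L$.

### 9.1 A Perpetuity Bound

Each load behaves like a queue with negative drift. This alone does not bound $Q_k$. The cell itself is random, so an insertion sequence might tend to leave a cell just when its load is large. The following proposition excludes this. It is proved in Appendix B.

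**Proposition 1.** *Let $\beta=1+1/40000$. For fixed $t$ and $z$ there are random variables $\Gamma_0,\Gamma_1,\ldots\ge0$ such that $\Gamma_i$ is $\mathcal F_i$-measurable for $i\ge1$,*
$$\mathbf E\bigl[e^{c\Gamma_i}\mid\mathcal F_{i-2}\bigr]\le C\qquad(i\ge0),\tag{6}$$
*and*
$$Q_k\le200+\sum_{i=0}^k\beta^{-(k-i)}\Gamma_i\qquad(k\ge1).\tag{7}$$

### 9.2 Height and Running Time

By (7),
$$W_L\le200L+\frac{\beta}{\beta-1}\sum_{i=0}^L\Gamma_i .$$
Split the sum into $\Gamma_0$, the terms with odd index, and the terms with positive even index. Within each of the last two groups, (6) can be applied repeatedly, starting from the largest index. Hölder's inequality for the three groups gives $\mathbf Ee^{cW_L}\le C^L$. By Jensen's inequality, there is an absolute $\gamma\in(0,1/4]$ with
$$\mathbf Ee^{\gamma W_L}\le(3/2)^L\qquad(L\ge1).\tag{8}$$

*Proof of Theorem 3.* Lines 1, 6 and 7 make at most four rotations. Two bits decide whether $K=0$. If not, $K$ is the number of tosses up to the first head. This uses $2+\frac34\cdot2=\frac72$ bits on average.

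For insertion $u$, take $t=u-1$ and $z=x_u$. The mark $K=K_u$ is independent of the loads at time $t$. The time spent is $O((K+1)(W_K+1))$, where $W_0=0$. By (8), its mean is bounded.

All touched nodes are within distance $W_K+K+10$ of the new leaf. Since $\gamma\le1/4$,
$$\mathbf Ee^{\gamma(W_K+K)}\le1+\sum_{k\ge1}p_k\,(3/2)^ke^{k/4}<\infty .$$
Markov's inequality gives the tail bound in the second claim.

For the height, take $t=n$ and $L=\lfloor\log_2(n+1)\rfloor$, and choose one point $z$ in each of the $n+1$ gaps. By Lemma 2, $h_n$ is at most the largest of the corresponding values $W_L$. Hence
$$\mathbf Ee^{\gamma h_n}\le(n+1)(3/2)^L\le(n+1)^2.\qquad∎$$

## 10 Conclusion

Table 1 summarizes the results. For bare trees, the ideal distribution costs $\Theta(\log n)$ per insertion, whereas logarithmic height costs $\Theta(1)$.

| Scheme | Expected time | Rotations | Resulting tree |
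|---|---|---|---|
| Seidel [12] | $O(\log^2n)$ | — | ideal |
| Brodal [4] | $O(1)$ | at most 2 | depth $\Omega(n)$ on some inputs |
| Theorem 1 | $O(\log n)$ | at most 2 on average | ideal |
| Any scheme (Theorem 2) | $\Omega(\log n)$ | unrestricted | ideal |
| Theorem 3 | $O(1)$ | at most 4 | height $O(\log n)$ |

*Table 1: Insertion into bare search trees.*

We have not optimized the constants in Theorem 3, and those supplied by the proof are very large. We do not know whether two rotations suffice. We also leave open whether constant expected time is possible with deletions, or against an adversary who sees the tree.

## Appendix A: Windows and Defects

We show that a large load is explained either by an even larger load at an earlier time, or by an unlikely pattern of marks. Tracing a queue backwards is classical [8], and counting the possible explanations resembles the delay sequences used in packet routing [15].

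A *window* is a tuple $\omega=(k,q,t,I)$, where $k\ge1$ and $q\ge200$ are integers, $t\le n$ is a time, and $I$ is a nonempty open interval. Put
$$m=\lfloor q/200\rfloor\ge q/400,\qquad N=2^km .$$
Let $s=s(\omega)$ be the largest time such that exactly $N$ of $x_{s+1},\dots,x_t$ lie in $I$. If there is no such time, put $s=0$.

The *steps of the window* are the $u\in(s,t]$ with $x_u\in I$. Let $M_i$ be the number of them with mark $i$. For each interval $I$, fix a point $z(I)\in I$ that is not among $x_1,\dots,x_n$. For a given window, neither $s$, nor its steps, nor $z(I)$ depends on the marks.

For $u>s$, consider the times $v\in(s,u]$ at which $x_v$ falls into the $k$-cell that contains $z(I)$ at time $v-1$. Let $b(u)$ count those with mark $k$. Let $a(u)$ count those with mark $k-1$ if $k\ge2$, and all of them if $k=1$.

We say that $\omega$ has a *defect*

- *at level $0$*, if it has $N$ steps and $M_0<N/8$;
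- *at level $i$*, for $1\le i<k$, if $M_i>8\cdot2^{-i}N$;
- *at level $k$*, if one of the following holds:
  - (a) at least $N/8$ of its steps have marks outside $\{1,\dots,k-2\}$, and $M_k<m/20$;
  - (b) for some $u>s$, we have $b(u)\ge m/20$ and $a(u)>2.8\,b(u)$.

The *strength* of a defect at level $i$ is $g=2^{k-i}q$. For $i\ge1$, having a defect at level $i$ is an event in $\mathcal F_i$.

**Lemma 5.** *Given $\mathcal F_{i-2}$, a fixed window has a defect at level $i$ with probability at most $Ce^{-cg}$, where $g=2^{k-i}q$.*

*Proof.* Note that $2^{-i}N\ge g/400$. At level $0$, the count $M_0$ is binomial with mean $N/4$. For $1\le i<k$, the count $M_i$ is conditionally a sum of independent indicators with mean at most $4p_iN=3\cdot2^{-i}N$.

In (a), the first condition is $\mathcal F_{k-2}$-measurable. When it holds, $M_k$ is conditionally a sum of independent indicators with mean at least $p_kN/8=3m/32>m/20$. Chernoff bounds settle these three cases.

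For (b), reveal the remaining marks in time order. Whether $x_v$ falls into the cell is known before its mark is revealed.

If $k\ge2$, the counted times with mark $k-1$ or $k$ form a sequence of independent trials, in which mark $k$ has probability $1/3$. Event (b) forces its frequency among the first $l$ trials below $1/3.8$, for some $l\ge m/20$.

If $k=1$, every counted time is a trial with success probability $3/8$, and (b) forces a frequency below $1/2.8<3/8$. In both cases we sum Chernoff bounds over $l\ge m/20$. ∎

**Lemma 6.** *Suppose that $I$ is a $k$-cell of load $q\ge200$ at time $t$, and that $\omega=(k,q,t,I)$ has no defect. Then the $k$-cell containing $I$ at time $s(\omega)$ has load at least $\beta q$.*

*Proof.* Write $I=(\lambda,\rho)$. Cells are only ever subdivided, so $I$ lies in a single $k$-cell at every time up to $t$.

*Step 1: few keys of $I$ reach level $k$ during $(s,t]$.* Such a promotion may be triggered by an insertion outside $I$, so we must account for both sides.

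Let $A_i$ count the times $u\in(s,t]$ at which a key of $I$ receives level $i$ and $x_u<\rho$. Let $S_i$ count those at which a key of $I$ is promoted from level $i$ and $x_u\le\lambda$. Then
$$A_1\le N,\qquad A_{i+1}\le M_i+S_i .$$

Each time counted by $S_i$ splits the $i$-cell $B$ that contains the points just to the right of $\lambda$. After the first such split, $B$ ends to the left of $\rho$, and $B\cap I$ holds at most two keys of level $i$. Every later arrival of a level-$i$ key in $B\cap I$ is triggered from inside $B$, so it is counted by $A_i$. Every later split counted by $S_i$ removes at least three level-$i$ keys from $B\cap I$: the promoted key and at least two larger ones.

Hence $3(S_i-1)\le A_i+2$. For $i<k$ this gives
$$A_{i+1}\le8\cdot2^{-i}N+A_i/3+2 .$$
By induction, $A_i\le48\cdot2^{-i}N+3$ for $i\le k$. In particular, $A_k\le48m+3$.

An insertion $x_u\ge\rho$ can give level $k$ to a key of $I$ only before $\rho$ enters $P_{k+1}$. When $\rho$ enters, the $k$-cell on its left contains $I$ and has load two. So there are at most two such keys.

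It follows that at time $s$ the interval $I$ already holds at least $q-48m-5\ge5$ keys of level $k$. In particular $s>0$, so the window has $N$ steps.

*Step 2: the load decreases during $(s,t]$.* Since there is no defect at level $0$ and (a) fails, we have $b(t)\ge M_k\ge m/20$. Since (b) fails, $a(t)\le2.8\,b(t)$.

Throughout $(s,t]$, the $k$-cell containing $I$ has load at least five. So each of the $b(t)$ marks causes a split. The left part has only two keys and cannot contain $I$. Each split therefore lowers the load by three. The load gains at most $a(t)$ keys in total.

The load at time $s$ is thus at least
$$q+3b(t)-a(t)\ge q+m/100\ge\beta q.\qquad∎$$

## Appendix B: Proof of Proposition 1

**Candidate windows.** Fix $i\ge0$ and an integer $g\ge200$. Put
$$i^*=\max\{i-1,1\},\qquad h=\lceil\log_\beta g\rceil,\qquad Z=(2g+1)^{h+2}.$$
A window $(k,q,t',I)$ is *reachable* from a pair $(t',z')$ if

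- $\max\{i,1\}\le k\le i+h$ and $200\le q\le g$, and
- each endpoint of $I$ belongs to $P_{i^*}(t')\cup\{\pm\infty\}$, with at most $Z$ keys of $P_{i^*}(t')$ strictly between it and $z'$.

A reachable window $\omega$ with interval $I$ supplies the next pair $(s(\omega),z(I))$. Let $\mathcal W_i(g)$ be the set of windows obtained from $(t,z)$ in at most $h+1$ such rounds.

This set depends only on the history of $P_{i^*}$, so it is $\mathcal F_{i-2}$-measurable. Each round offers at most $(h+1)g(2Z+2)^2$ choices. Hence
$$|\mathcal W_i(g)|\le\exp(C\log^3g).$$

Let $E_i(g)$ be the event that some window in $\mathcal W_i(g)$ has a defect at level $i$ of strength $g$. By Lemma 5,
$$\mathbf{Prob}\bigl(E_i(g)\mid\mathcal F_{i-2}\bigr)\le C\exp(C\log^3g-cg).$$
Define $\Gamma_i$ as the supremum of all $g$ for which $E_i(g)$ occurs, and as $0$ if there is none. For $i\ge1$ it is $\mathcal F_i$-measurable. Summing the last bound against $e^{cg/2}$ proves (6), with a smaller $c$.

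**Tracing a large load backwards.** It remains to prove (7). Suppose $Q_k\ge200$. The *score* of a $j$-cell of load $q$ is $q\beta^j$.

Let $t_0=t$, and let $J_0$ be the $k$-cell of $z$ at that time. Given a cell $J_r$ at time $t_r$, consider $J_r$ and all cells of lower level inside it at that time. Choose among them a cell $I_r$ of largest score. Denote its level, load and score by $k_r$, $q_r$ and $\sigma_r$.

If the window $\omega_r=(k_r,q_r,t_r,I_r)$ has a defect, stop. Otherwise put $t_{r+1}=s(\omega_r)$, and let $J_{r+1}$ be the $k_r$-cell containing $I_r$ at time $t_{r+1}$.

Levels never increase along this sequence, and Lemma 6 gives $\sigma_{r+1}\ge\beta\sigma_r$. So every $q_r$ is at least $200$, as a window requires. Scores are at most $n\beta^k$. The construction therefore stops at some index $\ell$, with a defect at some level $i\le k_\ell$. Since $\beta\le2$, its strength $g=2^{k_\ell-i}q_\ell$ satisfies
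$$Q_k\,\beta^{k+\ell}\le\sigma_\ell\le g\beta^i.\tag{9}$$

**The last window is a candidate.** By (9), we have $k-i\le h$ and $\ell\le h$. Also $i\le k_r\le k$ and $q_r\le g$ for all $r\le\ell$.

By the choice of $I_r$, every cell considered in round $r$ has score at most $\sigma_\ell$. If its level is at least $i^*$, its load is thus at most $\beta g\le2g$. There are at most $h+2$ such levels, so $J_r$ contains at most $Z$ keys of $P_{i^*}(t_r)$.

The cell $J_r$ contains $I_r$. It also contains $z$ if $r=0$, and $z(I_{r-1})$ if $r\ge1$. The finite endpoints of $I_r$ lie in $P_{k_r+1}(t_r)\subseteq P_{i^*}(t_r)$. So each $\omega_r$ is reachable from the preceding pair, and $\omega_\ell\in\mathcal W_i(g)$.

Consequently $\Gamma_i\ge g$, and (9) gives $Q_k\le\beta^{-(k-i)}\Gamma_i$. This proves (7). ∎
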